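\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{float}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assume}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hatm}{\widehat{\mathfrak{m}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Short proofs for predictive algorithms]{Short proofs of the error bounds for predictive algorithms in dynamical sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dynamical sampling, forcing, semigroups, Prony's method}

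\begin{document}

\begin{abstract}
Aldroubi, Huang, Kornelson, and Krishtal gave two theorems on recovering a burst-like forcing term from dynamical samples, one for discrete samples and one for local Fourier coefficients. We give short proofs of both sets of error bounds, based on one elementary lemma about three complex numbers. For the Fourier samples, we obtain the shape of a burst by adding two overlapping windows. This makes the nonlinear perturbation analysis of the shape unnecessary and removes one of the two terms in its bound. The time bound comes out with half of the original constant. The statement of the second theorem needs a correction, which we make, and we show that no algorithm satisfies it uncorrected.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
Suppose that a system with known dynamics is driven by a slowly varying background and is occasionally hit by an impulse, called a burst. Aldroubi, Huang, Kornelson, and Krishtal \cite{AHKK} showed that bursts can be found by comparing each measurement with a prediction made from earlier ones. They designed two algorithms. One uses discrete samples. The other, the Prony--Laplace algorithm, uses three Fourier coefficients per time window and locates the bursts more precisely.

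The method was later adapted to decaying sources in \cite{AGK,AGKMT}; see also the survey \cite{ACKM}. Those papers address different source models, and we know of no simplification of the proofs in \cite{AHKK}. The purpose of this paper is to give one. All references to \cite{AHKK} are to its arXiv version of September 2021.

\subsection{Problem setting}
Let $A$ generate a strongly continuous semigroup $T$ on a complex Hilbert space $\HH$, whose inner product is linear in the first argument. Consider the initial value problem (IVP)
\begin{equation}\label{ivp}
\dot u(t)=Au(t)+f(t)+\eta(t),\quad u(0)=u_0,\qquad
f(t)=\sum_{j=1}^N f_j\,\delta(t-t_j).
\end{equation}
The \emph{times} $0<t_1<\dots<t_N$ and the \emph{shapes} $f_j\in V\subseteq\HH$ are to be estimated from
\[
\mathfrak m(t,g)=\la u(t),g\ra+\nu(t,g),\qquad t\ge0,\ g\in\G.
\]
The number $N$, the state $u_0$, the background $\eta$, and the noise $\nu$ are unknown. We work with a time step $\beta>0$ and the assumptions of \cite{AHKK}.

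\begin{assume}\label{sep}
We have $t_{j+1}-t_j>\gamma$, where $\gamma>3\beta$ for Algorithm \ref{alg1} and $\gamma>6\beta$ for Algorithm \ref{alg2}.
\end{assume}

\begin{assume}\label{samplers}
For a countable set $\widetilde\G\subseteq\HH$, Algorithm \ref{alg1} uses $\G=\widetilde\G\cup T^*(\beta)\widetilde\G$. Algorithm \ref{alg2} uses $\G=\widetilde\G\cup A^*\widetilde\G$, with $\widetilde\G\subseteq D(A^*)$.
\end{assume}

\begin{assume}\label{inverse}
The number $R=\sup_{g\in\widetilde\G}\|g\|$ is finite, and the map $h\mapsto(\la h,g\ra)_{g\in\widetilde\G}$ from $V$ to $\ell_\infty(\widetilde\G)$ has an $S$-Lipschitz left inverse $S_\G$.
\end{assume}

In \cite{AHKK}, $S_\G$ is applied to noisy data, and zero data stand for a zero shape. Accordingly, we understand $S_\G$ to be defined and $S$-Lipschitz on all of $\ell_\infty(\widetilde\G)$, with $S_\G0=0$.

\begin{assume}\label{lip}
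For all $s,t\ge0$, $\|\eta(t)-\eta(s)\|\le L|t-s|$.
\end{assume}

\begin{assume}\label{noise}
For all $t$ and $g$, $|\nu(t,g)|\le\sigma$.
\end{assume}

\begin{assume}\label{step}
For Algorithm \ref{alg2}, $L\beta<1$.
\end{assume}

\subsection{Main results}
Theorem \ref{thm1} and Corollary \ref{cor1} below are the results of \cite[Theorem 2.1 and Corollary 2.2]{AHKK} on discrete samples, with the same bounds. For the Prony--Laplace algorithm, with $\tilde\sigma=2(2\pi+\beta)\sigma$, the assertions of \cite[Theorem 2.4]{AHKK} are
\begin{gather}
\|f_j-\tilde f_j\|\le SR\max\Big\{\frac53\|f_j\|\big(L\beta+\min\{1,\sqrt{\tilde\sigma}\}\big),\ \frac{48}\pi L\beta^2+\frac{12\tilde\sigma}R\Big\},\label{oldshape}\\
|t_j-\tilde t_j|\le\frac13\big(L\beta^2+\beta\min\{1,\sqrt{\tilde\sigma}\}\big)\quad\text{whenever }\tilde f_j\ne0.\label{oldtime}
\end{gather}
From the same samples, Theorem \ref{thm2} gives \eqref{oldshape} with only the second entry of the maximum, and \eqref{oldtime} with $\frac16$ in place of $\frac13$. Two qualifications are needed.

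First, the original algorithm returns a nonzero shape only for bursts that pass a threshold test, and its error analysis covers only those. For the others, \eqref{oldshape} can fail. Indeed, the threshold stays positive when $L=\sigma=0$, so small bursts are discarded although \eqref{oldshape} demands exact recovery. We prove the shape bound for bursts of every size, and the time bound for every burst that passes the same test. Thus the condition ``$\tilde f_j\ne0$'' in \eqref{oldtime} is replaced by the test that it stands for in \cite{AHKK}. Example \ref{ex1} shows that no algorithm satisfies \eqref{oldshape} and \eqref{oldtime} read literally.

Second, the algorithms in \cite{AHKK} do not search the initial intervals $[0,\beta)$ and $[0,\beta/3)$, respectively, and Example \ref{ex2} shows that \eqref{oldshape} cannot hold for all $t_1>0$. Our shape bounds are for $t_j\ge\beta$. The estimates for bursts that pass the test, in Theorem \ref{thm2}(b) and Remark \ref{prony}, hold without this restriction.

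The proofs are short for three reasons. Detection is handled once, for both algorithms, by Lemma \ref{three}. The Fourier samples are viewed as tests of the source against windows that vanish at their endpoints, so no boundary terms occur. Finally, neighboring windows have the form $1+z$ and $1-z$ on their overlap. Their sum is constant, so the shape is read off linearly, without knowing the time. Only the time requires a quotient, and its error is just the argument of a product of two numbers close to $1$.

The samplers, the differences $\Gamma$ and $\Delta$, the threshold test, and the Prony formulas are all due to \cite{AHKK}. Lemma \ref{three} abstracts the detector in the proof of their Theorem 2.1. The weak form of the IVP is standard \cite{Ball}. Summing shifted windows that reproduce constants or exponentials is the Strang--Fix idea, applied to streams of Diracs in \cite{DVB}. We use no result from these papers.

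\subsection{IVP toolkit}
We take the left-continuous mild solution of \eqref{ivp},
\begin{equation}\label{mild}
u(t)=T(t)u_0+\sum_{t_j<t}T(t-t_j)f_j+\int_0^tT(t-s)\eta(s)\,ds,
\end{equation}
and write $I_n=[n\beta,(n+1)\beta)$. The right-continuous version only changes which endpoint belongs to $I_n$. By the semigroup law,
\begin{multline}\label{restart}
u((n+1)\beta)-T(\beta)u(n\beta)\\
=\sum_{t_j\in I_n}T((n+1)\beta-t_j)f_j+\int_0^\beta T(\beta-s)\eta(n\beta+s)\,ds.
\end{multline}

Next, let $g\in D(A^*)$. Let $\varphi$ be continuous on $\R$, of class $C^1$ on a compact interval $J\subseteq[0,\infty)$, and zero outside $J$. Then
\begin{equation}\label{weak}
-\int_J\big(\varphi'\la u,g\ra+\varphi\la u,A^*g\ra\big)\,dt
=\sum_j\varphi(t_j)\la f_j,g\ra+\int_J\varphi\la\eta,g\ra\,dt.
\end{equation}
To see this, recall that $T(t)h-h=A\int_0^tT(s)h\,ds$ for every $h\in\HH$ \cite[Lemma II.1.3]{EN}. Hence $\frac d{dt}\la T(t)h,g\ra=\la T(t)h,A^*g\ra$. If $u$ is replaced by a single orbit $\chi_{(s,\infty)}(t)T(t-s)h$, the integrand on the left of \eqref{weak} is therefore a derivative for $t>s$, and the left side equals $\varphi(s)\la h,g\ra$. Now sum and integrate over the orbits in \eqref{mild}, using Fubini's theorem. The orbit of $u_0$ contributes nothing, since $\varphi(0)=0$.

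\section{Predictive algorithms}

Both algorithms compare a measurement with two others. For complex $x_0,x_1,x_2$ and $q\ge0$, put
\[
\Phi_q(x_0,x_1,x_2)=
\begin{cases}
x_0-x_1,&\text{if }\min\{|x_0-x_1|,|x_0-x_2|\}>q,\\
0,&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{three}
Let $x_i=a_i+b_i$, $i=0,1,2$, where at most one $a_i$ is nonzero and $|b_0-b_i|\le\epsilon\le q$ for $i=1,2$. Let $d=\Phi_q(x_0,x_1,x_2)$. If $d\ne0$, then $a_0\ne0$ and $|d-a_0|\le\epsilon$. If $d=0$, then $|a_0|\le q+\epsilon$.
\end{lemma}

\begin{proof}
If $a_0=0$, then also $a_i=0$ for some $i\in\{1,2\}$, so $|x_0-x_i|\le\epsilon\le q$ and $d=0$. If $a_0\ne0$, then $a_1=a_2=0$, so both $x_0-x_1$ and $x_0-x_2$ are within $\epsilon$ of $a_0$. Either $d$ is the first of them, or $d=0$ and one of them has modulus at most $q$.
\end{proof}

\subsection{Discrete sampling algorithm}
Fix $K>1$ and let $C=\sup_{0\le t\le\beta}\|T(t)\|$. For $g\in\widetilde\G$ and $n\ge0$, put
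\[
\Gamma_n(g)=\mathfrak m((n+1)\beta,g)-\mathfrak m(n\beta,T^*(\beta)g),\qquad
\epsilon_1(g)=CL\beta^2\|g\|+4\sigma.
\]
Algorithm \ref{alg1} is the rule analyzed in the proof of \cite[Theorem 2.1]{AHKK}, with strict inequalities. The pseudo-code printed there differs from that rule: it omits $\sigma$ and reports nothing when $L=0$.

\begin{algorithm}[H]
\caption{Searching for a burst in $I_n$, $n\ge1$.}\label{alg1}
\begin{algorithmic}[1]
\State For $g\in\widetilde\G$, let $\mathfrak f(g)=\Phi_{K\epsilon_1(g)}\big(\Gamma_n(g),\Gamma_{n-1}(g),\Gamma_{n+1}(g)\big)$.
\State If $\mathfrak f\ne0$, report a burst with samples $\mathfrak f$ at time $\tilde t=(n+\frac12)\beta$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm1}
Under Assumptions \ref{sep}, \ref{samplers}, \ref{lip}, and \ref{noise}, Algorithm \ref{alg1} reports a burst in $I_n$ only if $I_n$ contains some $t_j$, and then $|t_j-\tilde t_j|\le\beta/2$. Whenever $t_j\in I_n$, $n\ge1$, the function $\mathfrak f_j$ computed on $I_n$ satisfies
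\[
|\mathfrak f_j(g)-\la f_j,g\ra|\le(K+1)\big(CL\beta^2\|g\|+4\sigma\big)+h(f_j,g,\beta),\qquad g\in\widetilde\G,
\]
where $h(f_j,g,\beta)=|\la T((n+1)\beta-t_j)f_j-f_j,g\ra|\to0$ as $\beta\to0$.
\end{theorem}

\begin{corollary}\label{cor1}
Suppose also that Assumption \ref{inverse} holds and that $\|(T^*(\alpha)-I)g\|\le D(\beta)\|g\|$ for $0\le\alpha\le\beta$ and $g\in\widetilde\G$. Then, for $t_j\ge\beta$, the vector $\tilde f_j=S_\G\mathfrak f_j$ satisfies
\[
\|\tilde f_j-f_j\|\le S\big((K+1)(CLR\beta^2+4\sigma)+D(\beta)R\|f_j\|\big).
\]
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm1} and Corollary \ref{cor1}]
Write $\Gamma_n(g)=a_n+b_n$, where
\[
a_n=\sum_{t_j\in I_n}\la T((n+1)\beta-t_j)f_j,g\ra.
\]
By \eqref{restart}, $b_n$ is within $2\sigma$ of $\int_0^\beta\la T(\beta-s)\eta(n\beta+s),g\ra\,ds$, so $|b_{n+1}-b_n|\le\epsilon_1(g)$. Three consecutive intervals contain at most one burst, since $3\beta<\gamma$. By Lemma \ref{three}, $\mathfrak f(g)\ne0$ only if $I_n$ contains a burst, and always $|\mathfrak f(g)-a_n|\le(K+1)\epsilon_1(g)$. If $t_j\in I_n$, then $|a_n-\la f_j,g\ra|=h(f_j,g,\beta)$, which tends to $0$ by strong continuity. For the corollary, note that $h(f_j,g,\beta)\le D(\beta)R\|f_j\|$ and apply $S_\G$.
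\end{proof}

\subsection{The Prony--Laplace algorithm}
Let $J_\ell=[(\ell-1)\beta,(\ell+1)\beta]$. For $k\in\{0,1,2\}$, $\ell\ge1$, and $g\in\widetilde\G$, the samples are
\begin{equation}\label{samples}
\hatm_{k\ell}(g)=\int_{J_\ell}e^{-\pi ikt/\beta}\Big(\frac{\pi ik}\beta\la u(t),g\ra-\la u(t),A^*g\ra\Big)dt+\nu_{k\ell}(g).
\end{equation}
All that we use about the noise is $|\nu_{k\ell}(g)|\le\tilde\sigma$. This follows from Assumption \ref{noise} when the integrals are computed from $\mathfrak m$. Suppressing $g$, we put
\[
\Gamma_{k\ell}=(-1)^{k\ell}\hatm_{k\ell}+(-1)^{(k+1)\ell}\hatm_{(k+1)\ell},\qquad
\Delta_{k\ell}=\Gamma_{k\ell}-\Gamma_{k(\ell+2)},\qquad k=0,1.
\]
These are the quantities of \cite{AHKK} multiplied by $(-1)^{k\ell}$.

Let $\epsilon=\epsilon(g)=\frac{16}\pi L\beta^2\|g\|+4\tilde\sigma$. Fix $r\in[0,1]$ and thresholds $Q(g)\ge0$ such that
\begin{equation}\label{admissible}
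4\epsilon(g)\le rQ(g),\qquad g\in\widetilde\G.
\end{equation}
By Assumption \ref{step}, the thresholds of \cite{AHKK} are of this kind:
\begin{equation}\label{oldQ}
Q(g)=\frac{64}\pi\beta\|g\|+16\max\{\tilde\sigma,\sqrt{\tilde\sigma}\},\qquad
r=\max\big\{L\beta,\min\{1,\sqrt{\tilde\sigma}\}\big\}.
\end{equation}
As in \cite{AHKK}, a pair $(\ell,g)$ \emph{passes the test} if
\begin{equation}\label{test}
\min\{|\Delta_{0\ell}|,|\Delta_{1\ell}|,|\Delta_{0\ell}+\Delta_{1\ell}|\}>Q(g)
\end{equation}
and the time
\[
t_\ell(g)=\ell\beta-\frac\beta\pi\arg\frac{\Delta_{1\ell}}{\Delta_{0\ell}},\qquad \arg\in(-\pi,\pi],
\]
satisfies $|t_\ell(g)-\ell\beta|\le2\beta/3$.

\begin{algorithm}[H]
\caption{Recovering the bursts from the samples \eqref{samples}.}\label{alg2}
\begin{algorithmic}[1]
\State Let $d_\ell(g)=\Phi_{2\epsilon(g)}\big(\Gamma_{0\ell},\Gamma_{0(\ell+2)},\Gamma_{0(\ell+4)}\big)$. Call $\ell$ \emph{active} if $d_\ell(g)\ne0$ for some $g\in\widetilde\G$.
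\For{each maximal run $\Lambda$ of consecutive active indices}
\State Report a burst with $\mathfrak f=\frac12\sum_{\ell\in\Lambda}d_\ell$ and shape $S_\G\mathfrak f$.
\If{some pairs $(\ell,g)$ with $\ell\in\Lambda$ pass the test}
\State Call the burst \emph{resolved}; let $\tilde t$ be any average of their times $t_\ell(g)$.
\Else
\State Let $\tilde t=\beta\min\Lambda$.
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm2}
Under Assumptions \ref{sep}--\ref{step}, each report of Algorithm \ref{alg2} corresponds to an actual burst $j$, with $|t_j-\tilde t_j|<\beta$, and no burst is reported twice. Put $\mathfrak f_j=0$ for unreported bursts, and let $\tilde f_j=S_\G\mathfrak f_j$.
\begin{enumerate}[\rm(a)]
\item If $t_j\ge\beta$, then $|\mathfrak f_j(g)-\la f_j,g\ra|\le3\epsilon(g)$ for all $g\in\widetilde\G$, and
\[
\|f_j-\tilde f_j\|\le S\Big(\frac{48}\pi L\beta^2R+12\tilde\sigma\Big).
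\]
\item If burst $j$ is resolved, then $|t_j-\tilde t_j|\le r\beta/6$. For the thresholds \eqref{oldQ}, this gives
\[
|t_j-\tilde t_j|\le\frac16\big(L\beta^2+\beta\min\{1,\sqrt{\tilde\sigma}\}\big).
\]
\item If $t_j\ge\beta$ and $|\la f_j,g\ra|>Q(g)$ for some $g\in\widetilde\G$, then burst $j$ is resolved.
\end{enumerate}
\end{theorem}

When $L=\sigma=0$, condition \eqref{admissible} allows $Q=0$ and $r=0$. Every nonzero shape has a nonzero sample, so we obtain exact recovery.

\begin{corollary}
If $L=\sigma=0$ and $t_1\ge\beta$, then Algorithm \ref{alg2} with $Q=0$ recovers $f$ exactly.
\end{corollary}

We prove Theorem \ref{thm2} in three steps.

\subsubsection{Reduction to Lemma \ref{three}}
Let $z_\ell(t)=e^{-\pi i(t-\ell\beta)/\beta}$, and let $\varphi_{k\ell}=z_\ell^k(1+z_\ell)$ on $J_\ell$ and $\varphi_{k\ell}=0$ elsewhere. This function is continuous, because $z_\ell=-1$ at the endpoints of $J_\ell$. Up to noise of size at most $2\tilde\sigma$, the number $\Gamma_{k\ell}$ is the left side of \eqref{weak} with $\varphi=\varphi_{k\ell}$. Thus
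\[
\Gamma_{k\ell}=a_{k\ell}+b_{k\ell},\qquad
a_{k\ell}=\sum_j\varphi_{k\ell}(t_j)\la f_j,g\ra,\qquad
\Big|b_{k\ell}-\int\varphi_{k\ell}\la\eta,g\ra\,dt\Big|\le2\tilde\sigma.
\]
The window $\varphi_{k(\ell+2)}$ is the translate of $\varphi_{k\ell}$ by $2\beta$, and $\int|\varphi_{k\ell}|\,dt=8\beta/\pi$. Therefore
\begin{equation}\label{drift}
|b_{k\ell}-b_{k(\ell+2)}|\le2L\beta\|g\|\cdot\frac{8\beta}\pi+4\tilde\sigma=\epsilon.
\end{equation}
The intervals $J_\ell,J_{\ell+2},J_{\ell+4}$ have disjoint interiors and cover an interval of length $6\beta<\gamma$. Hence at most one of $a_{0\ell},a_{0(\ell+2)},a_{0(\ell+4)}$ is nonzero, and Lemma \ref{three}, with both parameters equal to $2\epsilon$, gives
\begin{equation}\label{dichotomy}
\begin{aligned}
d_\ell(g)\ne0\ &\Longrightarrow\ a_{0\ell}\ne0\ \text{ and }\ |d_\ell(g)-a_{0\ell}|\le2\epsilon,\\
d_\ell(g)=0\ &\Longrightarrow\ |a_{0\ell}|\le4\epsilon.
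\end{aligned}
\end{equation}

In particular, if $\ell$ is active, then $J_\ell$ has a burst in its interior. A burst in $I_n$ can lie only in $J_n$ and $J_{n+1}$ as an interior point, and the indices $n$ of different bursts differ by at least $6$. So each run lies in the pair $\{n,n+1\}$ of exactly one burst, and each pair contains at most one run. This matches the reports with distinct bursts. The bound $|t_j-\tilde t_j|<\beta$ is then clear for unresolved bursts, and it will follow from (b) for resolved ones.

\subsubsection{Estimating the shape}
Let $t_j\in I_n$, $n\ge1$, and put $c=\la f_j,g\ra$ and $z=z_n(t_j)$. Whether or not the burst is reported, $\mathfrak f_j=\frac12(d_n+d_{n+1})$. Since $z_{n+1}=-z_n$, we have $a_{0n}=c(1+z)$ and $a_{0(n+1)}=c(1-z)$, so
\[
a_{0n}+a_{0(n+1)}=2c,\qquad |a_{0n}|^2+|a_{0(n+1)}|^2=4|c|^2.
\]
If at least one of $d_n(g),d_{n+1}(g)$ is nonzero, the first identity and \eqref{dichotomy} give $|\mathfrak f_j(g)-c|\le\frac12(2\epsilon+4\epsilon)=3\epsilon$. If both vanish, the second gives $|\mathfrak f_j(g)-c|=|c|\le\sqrt8\,\epsilon\le3\epsilon$. Applying $S_\G$ proves (a).

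\subsubsection{Estimating the time}
Let $t_j$ be interior to $J_\ell$, and put $c=\la f_j,g\ra$ and $z=z_\ell(t_j)$. There is no burst in $J_{\ell+2}$, so \eqref{drift} and \eqref{admissible} give
\begin{equation}\label{close}
|\Delta_{k\ell}-cz^k(1+z)|\le\epsilon\le rQ(g)/4,\qquad k=0,1.
\end{equation}
If \eqref{test} holds, we can therefore write
\begin{equation}\label{relative}
cz^k(1+z)=(1+w_k)\Delta_{k\ell},\quad |w_k|\le\frac r4,\qquad\text{whence}\qquad
z=\frac{1+w_1}{1+w_0}\cdot\frac{\Delta_{1\ell}}{\Delta_{0\ell}}.
\end{equation}
Since $|\arg(1+w_k)|\le\arcsin(r/4)\le\pi r/12$, taking arguments yields
\begin{equation}\label{phase}
|t_\ell(g)-t_j-2m\beta|\le r\beta/6\quad\text{for some integer }m.
\end{equation}
If $(\ell,g)$ passes the test, then $|t_\ell(g)-t_j|<5\beta/3$, which forces $m=0$. Averaging proves (b).

For (c), choose $\ell\ge1$ with $|t_j-\ell\beta|\le\beta/2$, so that $|1+z|\ge\sqrt2$. Then $|a_{0\ell}|>Q(g)\ge4\epsilon$, and $\ell$ is active by \eqref{dichotomy}. By \eqref{close},
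\[
|\Delta_{k\ell}|\ge\sqrt2|c|-\tfrac14Q(g)>Q(g),\qquad
|\Delta_{0\ell}+\Delta_{1\ell}|\ge2|c|-\tfrac12Q(g)>Q(g).
\]
Thus \eqref{phase} applies and gives $|t_\ell(g)-\ell\beta-2m\beta|\le2\beta/3$. As $|t_\ell(g)-\ell\beta|\le\beta$, we have $m=0$, and $(\ell,g)$ passes the test. This completes the proof of Theorem \ref{thm2}. \qed

\begin{remark}\label{prony}
\normalfont
The same argument covers the original algorithm's formulas. Suppose that $t_j$ is interior to $J_\ell$ and \eqref{test} holds. By \eqref{drift}, $|\Gamma_{0\ell}-\Gamma_{0(\ell+4)}|\ge|\Delta_{0\ell}|-\epsilon>3\epsilon$, so $\ell$ is active. Thus Algorithm \ref{alg2} resolves every burst whose window passes the test.

For such a pair, \cite{AHKK} estimates $c$ by $\mathfrak p=\Delta_{0\ell}^2/(\Delta_{0\ell}+\Delta_{1\ell})$. Adding the two cases of \eqref{close} gives $c(1+z)^2=(1+w)(\Delta_{0\ell}+\Delta_{1\ell})$ with $|w|\le r/2$. By \eqref{relative}, $\mathfrak p=c(1+w)(1+w_0)^{-2}$. Expanding in powers of $w$ and $w_0$, we get
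\[
|\mathfrak p-c|\le|c|\Big(\frac{1+r/2}{(1-r/4)^2}-1\Big)\le\frac53\,r|c|,
\]
because the bracket is convex in $r\in[0,1]$ with endpoint values $0$ and $5/3$. So one may keep $\mathfrak p$ wherever the test is passed, and use $\mathfrak f_j(g)$ only where the original algorithm returns $0$. With the thresholds \eqref{oldQ}, this gives exactly the maximum in \eqref{oldshape}.
\end{remark}

\section{Examples}

The following examples account for the two qualifications in the introduction. In both, $\HH=V=\mathbb C$, $A=0$, $\widetilde\G=\{1\}$, and $\beta=N=R=S=1$. The samples \eqref{samples} become
\[
\hatm_{k\ell}=\pi ik\int_{J_\ell}e^{-\pi ikt}u(t)\,dt+\nu_{k\ell}.
\]

\begin{example}\label{ex1}
No algorithm based on \eqref{samples} satisfies both \eqref{oldshape} and \eqref{oldtime} as written, even without noise.

Let $u_0=0$, $\sigma=0$, and $s=21/2$. The functions $e^{-\pi it}$ and $e^{-2\pi it}$ are linearly independent on $(10,11)$. Hence there are $v_1,v_2\in C_c^\infty(10,11)$ with $\int e^{-\pi ikt}v_m(t)\,dt=\delta_{km}$ for $k,m\in\{1,2\}$. Put
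\[
v=\sum_{k=1}^2\Big(\int_s^{s+\tau}e^{-\pi ikt}\,dt\Big)v_k,
\]
and fix $\tau\in(0,1/2)$ so small that $\|v''\|_\infty\le1/16$. For $0<L<\tau$, consider the two admissible sources
\[
f=16L\,\delta(t-s),\ \ \eta=0\qquad\text{and}\qquad f=16L\,\delta(t-s-\tau),\ \ \eta=16Lv'.
\]
Their solutions differ by $16L(v-\chi_{(s,s+\tau]})$, so their samples coincide. The right side of \eqref{oldshape} is $\max\{\frac{80}3L^2,\frac{48}\pi L\}<16L$, which forces $\tilde f_1\ne0$. Then \eqref{oldtime} places $\tilde t_1$ within $L/3$ of both $s$ and $s+\tau$. This is impossible, since $L<\tau$.
\end{example}

\begin{example}\label{ex2}
No algorithm based on \eqref{samples}, with $|\nu_{k\ell}|\le\tilde\sigma$, satisfies \eqref{oldshape} for all $t_1>0$.

Let $\eta=0$ and $L=0$, and compare $(u_0,f_1)=(0,2)$ with $(u_0,f_1)=(1,1)$ at the same time $t_1$. The solutions differ by $\chi_{[0,t_1]}$, so the noiseless samples differ by at most $2\pi t_1$. If $2\pi t_1\le\tilde\sigma$, the noise can make them equal. For small $\tilde\sigma$, however, \eqref{oldshape} would place $\tilde f_1$ at distance less than $1/2$ from both $1$ and $2$.
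\end{example}

\end{document}
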